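\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\begin{document}

\title{Discontinuity of the two-way secret-key capacity\\ via a reusable ebit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the secret-key capacity with two-way public discussion is
discontinuous in fixed finite dimension, both for tripartite quantum states and
for quantum wiretap channels. We first prove that every limit of the capacity
at a given state lies between its value there and its value with entanglement
assistance at zero rate. We then construct a state, separable for the honest
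parties and classical for the eavesdropper, at which these two values differ by
an arbitrarily large number of bits per copy. The higher rate is reached without
error by means of a single ebit, which serves all copies and is returned intact.
\end{abstract}

\section{Introduction}

A capacity is computed from a model of a source or channel, and the model is
never known exactly. One would therefore like the capacity to depend continuously
on it. For a capacity given by a single-letter formula this is usually evident.
Most quantum capacities, however, are known only as limits of optimizations of
growing size, and their continuity requires proof. Leung and Smith \cite{LS}
gave one for the unassisted classical, private and quantum capacities of
finite-dimensional channels. Their method exchanges the channel uses one at a
time, and it does not extend to protocols with two-way classical communication.
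For the two-way assisted quantum capacity they obtained continuity by a different
argument, in the interior of the set where that capacity is positive.

Here we study the continuity problem for secret-key agreement. Alice, Bob and an
eavesdropper Eve hold independent copies of a state $\rho=\rho_{ABE}$. Alice and
Bob may act locally and exchange any number of public messages, and $K(\rho)$
denotes the largest rate at which they can produce a common key that is hidden
from Eve. This is the model of \cite{CEH}. It contains the classical source model
\cite{Mau,AC} and key distillation against an eavesdropper who holds a
purification \cite{DW,HHHO}. Let $K^+(\rho)$ be the corresponding capacity when
Alice and Bob are also given ebits at a rate that tends to zero (see
\eqref{plus}). We will prove that whenever $\rho_k\to\rho$,
\begin{equation}
K(\rho)\le\liminf_{k\to\infty}K(\rho_k)\le\limsup_{k\to\infty}K(\rho_k)\le K^+(\rho),
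\label{i1}
\end{equation}
and that neither bound can be improved. One might expect the two ends of
\eqref{i1} to agree. An ebit by itself yields only one bit of key, and a
pre-shared key does not raise the net key rate \cite{CEH}. Nevertheless, for
every prime power $q\ge64$ we construct a state with
\begin{equation}
K(\rho)\le\frac{279}{280}\log q+13,\qquad K^+(\rho)\ge\log(q-1).
\label{i2}
\end{equation}
Hence $K$ is discontinuous. The same conclusion follows for the secret-key
capacity of wiretap channels $A\to BE$ with public discussion. In our example
Eve does not hold a purification, and we do not decide whether $K$ is continuous
on the smaller class of states in which she does.

The example has two parts. The first is a classical source against which Eve has
one of six possible attacks. Alice and Bob obtain $\log(q-1)$ secret bits if they
know the attack, and a fixed fraction less if they must guard against two. The
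second is a small quantum system that records which attack was used. With one
ebit the record can be read exactly, and the ebit survives. Without it, every
single record is misread with probability at least $1/40$, however the copies are
processed together. The reason is that the other copies, averaged over their
records, are separable.

The closest earlier results are positive ones, for an eavesdropper who holds the
whole environment. In \cite[Corollary 6.3]{TW} the secret-key capacity is shown
to be continuous at channels of positive quantum capacity. The proof uses a lemma
of Schmitt and Sutter that converts nearby states into each other with few ebits.
Our upper bound in \eqref{i1} follows the same plan, and must in addition control
Eve's system. Continuity of two-way capacities, and of key at certain special
points, is also treated in \cite[Section S9]{DBH}. As for the ingredients of
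\eqref{i2}, the reading of the record is an instance of state merging \cite{HOW},
whose exact catalytic form was studied in \cite{YM}. That a catalyst can help in
local state discrimination was found in \cite{YDY}; for us it is essential that
the average of the ensemble be separable. The representation of real unit vectors
by unitaries is the one used to factorize real Schur multipliers \cite{Ric,HM}.
The classical source is modeled on a random incident point and line in a finite
plane, an example familiar from the theory of information inequalities \cite{KR}.

Section \ref{s2} fixes the definitions and states the results. The example is
built in Section \ref{s3}, together with three elementary lemmas. The proofs of
the main results occupy Section \ref{s4}.

\section{Key capacity and zero-rate entanglement}\label{s2}

\subsection{Definition and properties of the key capacity}

All systems are finite-dimensional, logarithms are to base $2$, and $h_2$ is the
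binary entropy. Distances between states are measured by $\frac12\|\cdot\|_1$.
An ebit is the state $\Phi=(\ket{00}+\ket{11})/\sqrt2$.

A \emph{protocol} on $\rho^{\otimes n}$ has finitely many rounds. In round $t$,
Alice or Bob applies a local instrument, which may depend on the earlier
messages, and announces its outcome $F_t$. Eve hears the whole transcript $F$. At
the end Alice and Bob measure locally and obtain $M_A,M_B\in\{1,\dots,m\}$. The
\emph{error} $\varepsilon$ is the distance of the state of $M_AM_BE^nF$ from the
set of states in which $M_A=M_B$ is uniform and independent of $E^nF$. The
capacity $K(\rho)$ is the supremum of $\limsup_n n^{-1}\log m_n$ over sequences
of protocols whose errors tend to zero.

For a wiretap channel $\mathcal N:A\to BE$, the capacity $K(\mathcal N)$ is
defined in the same way. The parties now start from a product state, and $n$ uses
of $\mathcal N$ may be interleaved with the rounds in any order.

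We use two known facts. The first is the Alicki--Fannes inequality in the form
given in \cite{Win}: if two states on $CD$ are at distance at most
$\varepsilon\le1$, their conditional entropies $H(C|D)$ differ by at most
\begin{equation}
f(\varepsilon,\dim C)\doteq2\varepsilon\log\dim C+(1+\varepsilon)
h_2\Big(\frac{\varepsilon}{1+\varepsilon}\Big).
\label{AF}
\end{equation}
By this and Fano's inequality, a protocol with error $\varepsilon$ satisfies
\begin{equation}
H(M_A|E^nF)\ge(1-2\varepsilon)\log m-2,\qquad H(M_A|M_B)\le1+\varepsilon\log m.
\label{fano}
\end{equation}
The second is the theorem of Devetak and Winter \cite{DW}: from independent
copies of classical variables $M_A,M_B$, against an eavesdropper holding $E'$,
key can be made at any rate below $H(M_A|E')-H(M_A|M_B)$. Applying it to
independent repetitions of a protocol, and using \eqref{fano} for the opposite
inequality, gives
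\begin{equation}
K(\rho)=\sup\frac1n\big[H(M_A|E^nF)-H(M_A|M_B)\big],
\label{var}
\end{equation}
with the supremum taken over all $n$ and all protocols on $\rho^{\otimes n}$.

\subsection{Limits of the key capacity}

For $\delta\in[0,1]$ consider an ebit that is erased with probability $1-\delta$,
Eve being told whether the erasure took place:
\[
\varphi_\delta\doteq\delta\,\pr\Phi_{AB}\otimes\pr1_E
+(1-\delta)\,\tfrac12I_A\otimes\pr{e}_B\otimes\pr0_E.
\]
Here $\ket e$ is orthogonal to $\ket0$ and $\ket1$. The state $\varphi_0$ is a
product, so $K(\rho\otimes\varphi_0)=K(\rho)$. We set
\begin{equation}
K^+(\rho)\doteq\inf_{\delta>0}K(\rho\otimes\varphi_\delta).
\label{plus}
\end{equation}

\begin{theorem}\label{th1}
Let $\rho_k$ and $\rho$ be states on the same system $ABE$, with $\rho_k\to\rho$.
Then
\[
K(\rho)\le\liminf_{k\to\infty}K(\rho_k)\le\limsup_{k\to\infty}K(\rho_k)\le K^+(\rho).
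\]
\end{theorem}

\begin{remark}\label{r1}\rm
Both bounds are attained. The constant sequence attains the first. For the
second, apply the theorem to $\rho\otimes\varphi_\delta\to\rho\otimes\varphi_0$
and compare with \eqref{plus}, to obtain
$K(\rho\otimes\varphi_\delta)\to K^+(\rho)$ as $\delta\downarrow0$. Thus $K$ is
continuous at $\rho$, and remains so when local ancillas are appended, if and
only if $K^+(\rho)=K(\rho)$. This equality holds whenever ebits can be distilled
from $\rho_{AB}$ at some rate $r>0$, because then
$K(\rho)\ge K(\rho\otimes\varphi_\delta)/(1+\delta/r)$.
\end{remark}

Our main result is that the equality can fail.

\begin{theorem}\label{th2}
For every prime power $q\ge64$ there is a state $\rho=\rho_{ABE}$, with $E$
classical, $\rho_{AB}$ separable and $\rho_A$ maximally mixed, that has the
following properties.
\begin{enumerate}
\item[(i)] For every $n$, from $\rho^{\otimes n}$ and a single ebit Alice and Bob
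can produce a key of size $(q-1)^n$ with zero error, and keep the ebit. In
particular, $K(\rho\otimes\varphi_\delta)\ge\log(q-1)$ for all $\delta>0$.
\item[(ii)] Without the ebit, $K(\rho)\le\frac{279}{280}\log q+13$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The states $\rho\otimes\varphi_\delta$ and $\rho\otimes\varphi_0$ are at distance
$\delta$, and their dimension does not depend on $\delta$. Their capacities
differ by more than one bit when $q=2^{4096}$, and the difference grows like
$\log q$. We have not tried to optimize the constants. Part (i) also gives
$K(\rho\otimes\rho')\ge\log(q-1)$ for every $\rho'$ from which ebits can be
distilled, no matter how small $K(\rho')$ is.
\end{remark}

The discontinuity carries over to channels, with adaptive protocols allowed.

\begin{corollary}\label{cor}
For every $c>0$ there are wiretap channels $\mathcal N_\delta:A\to BE$,
$0\le\delta\le1$, on fixed finite-dimensional systems, such that
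\[
\|\mathcal N_\delta-\mathcal N_0\|_\diamond\le2\delta
\quad\text{and}\quad
K(\mathcal N_\delta)\ge K(\mathcal N_0)+c\qquad\text{for all }\delta>0.
\]
\end{corollary}

\section{Construction of the source}\label{s3}

Throughout this section the indices $j$ and $\ell$ range over $\mathbb Z_6$.

\subsection{Six states built on the icosahedron}

Let $\alpha_0,\dots,\alpha_5\in\mathbb R^3$ be the unit vectors proportional to
the cyclic permutations of $(0,\pm1,(1+\sqrt5)/2)$. They span the axes of a
regular icosahedron, and $\langle\alpha_j,\alpha_{j'}\rangle^2=1/5$ for
$j\ne j'$. Define orthonormal vectors in $\mathbb C^3\otimes\mathbb C^6$ by
\[
\psi_\ell\doteq\frac1{\sqrt6}\sum_je^{2\pi\mathrm i j\ell/6}\,\alpha_j\otimes\ket j.
\]
Alice holds the first factor and Bob the second, and we call $\ell$ the
\emph{label}. The average state is separable:
\begin{equation}
\frac16\sum_\ell\pr{\psi_\ell}=\frac16\sum_j\pr{\alpha_j}\otimes\pr j.
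\label{avg}
\end{equation}

\begin{lemma}\label{read}
Given $\psi_\ell$ and an ebit, Alice can send one message after which Bob
determines $\ell$ with certainty and the ebit is unchanged. The message is
uniformly distributed, whatever the value of $\ell$.
\end{lemma}

\noindent\textbf{Proof.} Let $\sigma_0=I,\sigma_1,\sigma_2,\sigma_3$ be the Pauli
matrices. For $p=0,\dots,3$ define
$A_p:\mathbb C^2\otimes\mathbb C^3\to\mathbb C^2$ by
\[
A_p(\xi\otimes v)=\frac12\sum_{k=1}^3v_k\,\sigma_k\sigma_p\,\xi.
\]
The $(k,k')$ block of $\sum_pA_p^*A_p$ is
$\frac14\sum_p\sigma_p\sigma_k\sigma_{k'}\sigma_p=\frac12\tr(\sigma_k\sigma_{k'})I$.
Hence $\sum_pA_p^*A_p=I$, and the $A_p$ form an instrument. Alice applies it to
her halves of $\Phi$ and $\psi_\ell$ and announces $p$.

Since $\alpha_j$ is a real unit vector,
$V_{j,p}\doteq\sum_k(\alpha_j)_k\sigma_k\sigma_p$ is unitary. Controlled on $j$,
Bob applies the complex conjugate $\bar V_{j,p}$ to his half of $\Phi$. Because
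$(V\otimes\bar V)\Phi=\Phi$ for every unitary $V$, the resulting unnormalized
state is
\[
\frac12\,\Phi\otimes\frac1{\sqrt6}\sum_je^{2\pi\mathrm i j\ell/6}\ket j.
\]
So each $p$ has probability $1/4$, and Bob finds $\ell$ by measuring in the
Fourier basis. \hfill$\Box$

\begin{lemma}\label{guess}
If $\ell$ is uniformly distributed, then local operations and classical
communication on $\psi_\ell$ alone identify $\ell$ with probability at most
$39/40$.
\end{lemma}

\noindent\textbf{Proof.} The Gram matrix of the projections
$\alpha_j\alpha_j^{\mathsf T}$ has diagonal entries $1$ and all other entries
$1/5$. It is nonsingular, so every real symmetric $3\times3$ matrix can be
written as $S=\sum_jc_j\alpha_j\alpha_j^{\mathsf T}$. With
$u_j=\alpha_j^{\mathsf T}S\alpha_j$ we have $u_j=\frac45c_j+\frac15\tr S$ and
$\tr S^2=\sum_jc_ju_j$. Therefore
\begin{equation}
\sum_ju_j=2\tr S,\qquad\sum_ju_j^2=\frac45\tr S^2+\frac25(\tr S)^2.
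\label{frame}
\end{equation}
For a unit vector $v\in\mathbb C^3$ put
$t_j(v)=3|\langle v,\alpha_j\rangle|^2\in[0,3]$, and take
$S=\operatorname{Re}(vv^*)$. This matrix has trace one and rank at most two, so
$\tr S^2\ge1/2$. Then \eqref{frame} gives $\sum_jt_j=6$ and
$\sum_j(t_j-1)^2\ge6/5$, whence
\begin{equation}
\sum_j\frac{t_j}{1+t_j}=\sum_j\Big[\frac{1+t_j}4-\frac{(t_j-1)^2}{4(1+t_j)}\Big]
\le3-\frac3{40}=\frac{117}{40}.
\label{tj}
\end{equation}

A measurement made by local operations and classical communication has separable
elements. We can thus refine it into elements $\pr{v_r}\otimes\pr{w_r}$ that sum
to the identity, with $\|v_r\|=1$ and with a guess $\ell_r$ attached to each.
Taking the trace of this sum, and also its expectation in each
$\alpha_j\otimes\ket j$, we find
\[
\sum_{r,j}|w_{r,j}|^2=18,\qquad\sum_{r,j}t_j(v_r)|w_{r,j}|^2=18.
\]
By the Cauchy--Schwarz inequality and \eqref{tj}, the success probability is
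\begin{align*}
\frac16\sum_r|\langle v_r\otimes w_r,\psi_{\ell_r}\rangle|^2
&\le\frac1{108}\sum_r\Big(\sum_j\sqrt{t_j(v_r)}\,|w_{r,j}|\Big)^2\\
&\le\frac1{108}\cdot\frac{117}{40}\sum_{r,j}\big(1+t_j(v_r)\big)|w_{r,j}|^2
=\frac{39}{40}.\qquad\Box
\end{align*}

\subsection{A classical source with six attacks}

Let $q\ge64$ be a prime power, and let $W$ be uniform on
\[
\Big\{w\in\mathbb F_q^6:\ \sum_jw_j=0,\ \ w_j\ne0\text{ for all }j,\ \
w_j+w_{j'}\ne0\text{ for all }j\ne j'\Big\}.
\]
This set is a five-dimensional space with at most $21$ hyperplanes removed. Let
$X$ be uniform on $(\mathbb F_q^\times)^6$ and independent of $W$, and put
$Y_j=W_j/X_j$. Then $(X,Y)$ is uniform on a set $\Omega$ with
\begin{equation}
|\Omega|\ge(q-1)^6q^5(1-21/q)\ge q^{11}/2.
\label{omega}
\end{equation}
Attack $\ell$ reveals every pair but one:
\[
z_\ell(X,Y)\doteq(X_j,Y_j)_{j\ne\ell}.
\]
Since $\sum_jW_j=0$, knowing $z_\ell(X,Y)$ is the same as knowing $W$ and
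$(X_j)_{j\ne\ell}$. Consequently $Y_\ell$ is uniform on $\mathbb F_q^\times$ and
independent of $z_\ell(X,Y)$.

When all pairs but two are revealed, the remaining coordinates of $X$ and $Y$
form two vectors in $\mathbb F_q^2$ with a known nonzero dot product. The next
lemma limits what such vectors have in common. It is an entropy version of the
usual count of paths of length two in a graph without four-cycles.

\begin{lemma}\label{inc}
Let $U,V$ be random vectors in $\mathbb F_q^2$ with $U\cdot V=c$ almost surely,
where $c\ne0$ is a constant. Then
\[
8H(U,V)\le5H(U)+5H(V)+4\log q+2.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $U'$ be a conditionally independent copy of $U$
given $V$, and put $p=\mathbb P(U=U')$. If $U\ne U'$, then
$U\cdot V=U'\cdot V=c\ne0$ shows that $U$ and $U'$ are linearly independent, and
so they determine $V$. If $U=U'$, they confine $V$ to a line. Thus
\[
H(V|U,U')\le p\log q,\qquad H(U'|U)\le1+2(1-p)\log q.
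\]
Since also $H(U'|U)\le H(U)$,
\begin{align*}
4H(U,V)-2H(V)=2H(U,U',V)&=2H(U)+2H(U'|U)+2H(V|U,U')\\
&\le3H(U)+2\log q+1.
\end{align*}
Now add the same inequality with $U$ and $V$ exchanged. \hfill$\Box$

\subsection{The combined source}

Choose a uniform label independently of $(X,Y)$. Alice and Bob receive
$\psi_\ell$ together with $X$ and $Y$ respectively, and Eve carries out attack
$\ell$:
\begin{equation}
\rho\doteq\frac1{6|\Omega|}\sum_\ell\sum_{(x,y)\in\Omega}
\pr{\psi_\ell}_{A_1B_1}\otimes\pr x_{A_2}\otimes\pr y_{B_2}
\otimes\pr{\ell,z_\ell(x,y)}_E.
\label{rho}
\end{equation}
Here $A=A_1A_2$, $B=B_1B_2$, and $A_2,B_2$ have bases indexed by
$(\mathbb F_q^\times)^6$. By \eqref{avg}, $\rho_{AB}$ is separable. The first
identity in \eqref{frame} says that $\sum_j\alpha_j\alpha_j^{\mathsf T}=2I$, and
so $\rho_A$ is maximally mixed.

\section{Proofs of Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor}}\label{s4}

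\noindent\textbf{Proof of Theorem \ref{th1}.} Formula \eqref{var} exhibits $K$ as
a supremum of continuous functions, which gives the first inequality. For the
last one we treat a change in Eve's system and a change in the $AB$ marginal
separately.

Suppose first that two states $\theta,\theta'$ on $ABE$ are at distance
$\varepsilon$ and that $\theta_{AB}=\theta'_{AB}$. We claim that
\begin{equation}
|K(\theta)-K(\theta')|\le2f(\varepsilon,\dim E).
\label{eve}
\end{equation}
The argument is the telescoping one of \cite{LS}. Fix a protocol and run it on
$\theta^{\otimes i}\otimes\theta'^{\otimes(n-i)}$, for $i=0,\dots,n$. The law of
$(M_A,M_B)$ does not depend on $i$. The outputs for $i-1$ and $i$ are at distance
at most $\varepsilon$, and they coincide once $E_i$ is traced out. Writing
$E_{-i}$ for Eve's other systems, we have
\[
H(M_A|E^nF)=H(M_A|E_{-i}F)+H(E_i|M_AE_{-i}F)-H(E_i|E_{-i}F).
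\]
The first term on the right is the same for the two outputs, and by \eqref{AF}
each of the others changes by at most $f(\varepsilon,\dim E)$. Summing over $i$
and using \eqref{var} proves \eqref{eve}.

Now let $\rho_k\to\rho$. By enlarging $A$ and $B$ we may assume that they consist
of qubits. Let $\Pi$ be the support projection of $\rho_{AB}$. Let $\Pi_k$ be the
spectral projection of $(\rho_k)_{AB}$ for the eigenvalues that exceed half the
smallest positive eigenvalue of $\rho_{AB}$. Then $\Pi_k\to\Pi$, and so for large
$k$ there are unitaries $U_k\to I$ on $AB$ with $U_k\Pi U_k^*=\Pi_k$. The
operators $U_k^*\Pi_k(\rho_k)_{AB}\Pi_kU_k$ are supported on the range of $\Pi$
and converge to $\rho_{AB}$, which is positive definite there. Hence there are
positive numbers $\varepsilon_k\to0$ and states $\omega_k$ on $AB$ such that
\[
(\rho_k)_{AB}=(1-\varepsilon_k)U_k\rho_{AB}U_k^*+\varepsilon_k\omega_k.
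\]
Give Eve one more bit $E'$, and define
\[
\theta_k\doteq(1-\varepsilon_k)\,U_k\rho U_k^*\otimes\pr0_{E'}
+\varepsilon_k\,\omega_k\otimes\rho_E\otimes\pr1_{E'}.
\]
The states $\theta_k$ and $\rho_k\otimes\pr0_{E'}$ have the same $AB$ marginal,
and their distance tends to zero. By \eqref{eve}, $K(\theta_k)-K(\rho_k)\to0$. It
remains to show that, for each $\delta>0$,
\begin{equation}
K(\theta_k)\le K(\rho\otimes\varphi_\delta)\qquad\text{for all large }k.
\label{sim}
\end{equation}

The factors $\varphi_\delta$ supply ebits at rate $\delta$, and we use them to
turn copies of $\rho$ into copies of $\theta_k$. For each copy Alice publicly
tosses a coin of bias $\varepsilon_k$, whose value is $E'$. If $E'=1$, the
parties discard the copy and set up $\omega_k$ by teleportation. If $E'=0$, they
apply $U_k$ by the method of \cite{CDKL}, which we recall.

Let $N$ be the number of pairs $(P,Q)$ of Hermitian Pauli strings on $A$ and $B$.
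By the inverse function theorem, $U_k$ is a product of $N$ rotations
$e^{\mathrm i\beta P\otimes Q}$ with $|\beta|\le\beta_k$, where $\beta_k\to0$. To
apply one of them, the parties take the state
$\cos\beta\ket{00}+\mathrm i\sin\beta\ket{11}$, use its two halves to control $P$
and $Q$, measure both halves in the basis $\ket0\pm\ket1$, and announce the
results. The Kraus operators are $\frac12e^{\pm\mathrm i\beta P\otimes Q}$. If
the sign is wrong they try again with twice the angle. After $J$ failures, an
event of probability $2^{-J}$, they finish the rotation by teleporting $A$ to Bob
and back. Every overall Kraus operator is a multiple of the desired unitary, so
the messages are independent of all the systems and are of no use to Eve.

Entanglement dilution \cite{BBPS} produces copies of a pure state, with total
error tending to zero, from ebits at any rate above its entropy of entanglement.
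For large $k$, the whole simulation therefore needs ebits at a rate of at most
\[
\varepsilon_k\log\dim B+N\big[J\,h_2(\sin^2(2^J\beta_k))+2^{1-J}\log\dim A\big].
\]
Taking first $J$ and then $k$ large makes this less than $\delta$. This proves
\eqref{sim}, and with it the theorem. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{th2}.} Let $\rho$ be the state
\eqref{rho}. For part (i), apply Lemma \ref{read} to the $n$ copies in turn, always
with the same ebit, so that Bob learns all the labels. For each copy he announces
$\ell$ and $(Y_j)_{j\ne\ell}$, which Eve already knows. Alice computes
\[
Y_\ell=-X_\ell^{-1}\sum_{j\ne\ell}X_jY_j.
\]
The $n$ values $Y_\ell$ are uniform on $(\mathbb F_q^\times)^n$ and independent of
Eve's data and of the transcript. Finally, $\varphi_\delta^{\otimes n}$ contains
an ebit except with probability $(1-\delta)^n$. This proves (i).

We turn to (ii). Fix a protocol on $\rho^{\otimes n}$. From now on
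$X=(X_{ij})$, $Y=(Y_{ij})$ and $W=(W_{ij})$ denote the classical data of all the
copies, where $i$ is the number of the copy. The labels are $L=(L_i)$, and Eve
holds $(L,Z)$ with $Z=(z_{L_i}(X_i,Y_i))_i$. Write
\[
M=M_A,\qquad T=(X,Y,F,M_A,M_B),
\]
\[
\lambda=\log q,\qquad\tau=n\log6,\qquad\eta=H(M_A|M_B).
\]
All entropies below are classical. We will prove that
\begin{equation}
H(M|L,Z,F)\le n\Big(\frac{279}{280}\lambda+13\Big)+2\eta.
\label{goal}
\end{equation}
By \eqref{fano} this gives
$(1-4\varepsilon)\log m\le n(\frac{279}{280}\lambda+13)+4$ for a protocol with
error $\varepsilon$, and (ii) follows.

\medskip
\noindent\emph{Step 1: a second sequence of labels.} Let $L'$ be a conditionally
independent copy of $L$ given $T$, and let $Z'$ be defined from $L'$ as $Z$ is
from $L$. Since $(T,L')$ and $(T,L)$ have the same law,
\begin{equation}
H(M|L',Z',F)=H(M|L,Z,F).
\label{same}
\end{equation}
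Put $\Delta=\{i:L_i\ne L_i'\}$ and $d=\mathbb E|\Delta|$. Suppose that Alice and
Bob are handed only $\psi_{L_i}$. By local operations and classical communication
they can sample $(X,Y)$ and prepare $n-1$ copies of the separable state
\eqref{avg}. They can then run the protocol and announce $T$, and the pair
$(L_i,T)$ has the same law as in the real experiment. By Lemma \ref{guess},
\[
\mathbb P(L_i=L_i')=\mathbb E\sum_\ell\mathbb P(L_i=\ell|T)^2
\le\mathbb E\max_\ell\mathbb P(L_i=\ell|T)\le\frac{39}{40}.
\]
Therefore
\begin{equation}
d\ge n/40.
\label{d}
\end{equation}

\noindent\emph{Step 2: a classical description of the protocol.} Let $R$ be
uniform on $\mathbb Z_6^n$ and independent of $(X,Y)$. By \eqref{avg}, the law of
$T$ does not change if the protocol is run with $\alpha_{R_i}\otimes\ket{R_i}$ in
place of $\psi_{L_i}$ for every $i$. This defines a joint law for $(R,T)$. We put
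$R$ on our probability space by making it conditionally independent of $(L,L')$
given $T$.

In this second experiment, condition on $(X,Y,R)$ and on the first $t$ messages
$F_{\le t}$. By induction on $t$, the parties then hold a product state. Alice's
factor depends only on $(X,R,F_{\le t})$, and Bob's only on $(Y,R,F_{\le t})$.
Hence, if Alice sends $F_t$,
\begin{equation}
H(F_t|X,R,F_{<t})=H(F_t|X,Y,R,F_{<t}),
\label{markov}
\end{equation}
and symmetrically for Bob. Moreover, $M_A$ and $M_B$ are conditionally
independent given $(X,R,F)$, and also given $(Y,R,F)$. We may thus add $M_B$ to
either conditioning without changing the entropy of $M$, and so
\begin{equation}
H(M|X,R,F)\le\eta,\qquad H(M|Y,R,F)\le\eta.
\label{common}
\end{equation}

Let $\Lambda=(L,L',R)$. Let $G$ be the list of all pairs $(X_{ij},Y_{ij})$ except
those with $i\in\Delta$ and $j\in\{L_i,L_i'\}$, and put $\Gamma=(\Lambda,G)$. The
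rest of the proof compares the four numbers
\[
a=H(X|\Gamma,F),\quad b=H(Y|\Gamma,F),\quad h=H(X,Y|\Gamma,F),\quad s=H(M|\Gamma,F).
\]

\noindent\emph{Step 3: the discussion creates little dependence.} Given $\Gamma$,
only $2|\Delta|$ coordinates of each of $X$ and $Y$ are unknown. So
$H(X|\Gamma)$ and $H(Y|\Gamma)$ are at most $2d\lambda$. On the other hand,
$H(\Lambda)\le3\tau$ and $H(G|\Lambda)\le(n-d)\log|\Omega|+8d\lambda$. With
\eqref{omega} this yields
\[
H(X,Y|\Gamma)=H(X,Y|\Lambda)-H(G|\Lambda)\ge d(3\lambda-1)-3\tau.
\]
Hence $I(X;Y|\Gamma)\le d(\lambda+1)+3\tau$.

Next we follow the standard proof that public discussion does not increase
conditional mutual information \cite{Mau,AC}, keeping track of the effect of
conditioning on $(L,L')$. If Alice sends $F_t$, then by the chain rule and
\eqref{markov},
\begin{align*}
I(X;Y|\Gamma,F_{\le t})-I(X;Y|\Gamma,F_{<t})
&\le I(F_t;Y|X,\Gamma,F_{<t})\\
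&\le H(F_t|X,R,F_{<t})-H(F_t|X,Y,\Lambda,F_{<t})\\
&=I(F_t;L,L'|X,Y,R,F_{<t}).
\end{align*}
The same bound holds if Bob sends $F_t$. The sum of these bounds over $t$ is at
most $H(L,L')\le2\tau$. Thus
\begin{equation}
a+b-h=I(X;Y|\Gamma,F)\le d(\lambda+1)+5\tau.
\label{A}
\end{equation}

\noindent\emph{Step 4: a common key requires discussion.} Fix a value of
$\Theta=(\Gamma,F,M)$. For $i\in\Delta$ let $U_i=(X_{iL_i},X_{iL_i'})$ and
$V_i=(Y_{iL_i},Y_{iL_i'})$. The product $U_i\cdot V_i=W_{iL_i}+W_{iL_i'}$ is
nonzero. It is also fixed by $\Gamma$, since it is minus the sum of the other
four $W_{ij}$. Apply Lemma \ref{inc} to the law of $(U_i,V_i)$ given the earlier
pairs, sum over $i\in\Delta$, and average over $\Theta$. The chain rule, and the
fact that conditioning reduces entropy, give
\[
8H(X,Y|\Theta)\le5H(X|\Theta)+5H(Y|\Theta)+d(4\lambda+2).
\]
Here $H(X,Y|\Theta)\ge h-s$. By \eqref{common}, $H(X|\Theta)\le a-s+\eta$ and
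$H(Y|\Theta)\le b-s+\eta$. Consequently
\[
2s\le5(a+b)-8h+d(4\lambda+2)+10\eta,
\]
and eliminating $h$ by means of \eqref{A} leaves
\begin{equation}
2s+3(a+b)\le d(12\lambda+10)+40\tau+10\eta.
\label{B}
\end{equation}

\noindent\emph{Step 5: secrecy against both attacks limits the discussion.} Put
\[
u\doteq H(M|L,Z,F)-2\tau-(n-d)\lambda.
\]
We have $H(L',R)\le2\tau$. Also $H(G|Z,\Lambda)\le(n-d)\lambda$, because $G$ is
determined by $Z$, $\Lambda$ and $(X_{iL_i})_{i\notin\Delta}$. These bounds, and
their counterparts for $Z'$ combined with \eqref{same}, show that
\begin{equation}
u\le H(M|Z,\Gamma,F),\qquad u\le H(M|Z',\Gamma,F).
\label{u}
\end{equation}
In particular, $u\le s$.

Let $X^{(1)}=(X_{iL_i})_{i\in\Delta}$ and $X^{(2)}=(X_{iL_i'})_{i\in\Delta}$. Given
$\Gamma$, knowing $Z$ is the same as knowing $(W,X^{(2)})$, and knowing $Z'$ is
the same as knowing $(W,X^{(1)})$. Adding the two inequalities in \eqref{u} and
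using \eqref{common}, we get
\begin{align*}
2u-2\eta&\le H(X^{(1)}|X^{(2)},W,\Gamma,F)+H(X^{(2)}|X^{(1)},W,\Gamma,F)\\
&\le H(X|W,\Gamma,F).
\end{align*}
Given $W$, each of $X$ and $Y$ determines the other. The last entropy is
therefore at most $\min(a,b)$, and so $a+b\ge4u-4\eta$.

Substituting this and $s\ge u$ into \eqref{B} gives
$14u\le d(12\lambda+10)+40\tau+22\eta$. By the definition of $u$,
\[
H(M|L,Z,F)\le n\lambda-\frac d7(\lambda-5)+\frac{34}7\tau+\frac{11}7\eta.
\]
Since $\lambda\ge6$, we may replace $d$ by its lower bound \eqref{d}. As
$\frac1{56}+\frac{34}7\log6<13$, this establishes \eqref{goal}. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor}.} Let $\rho$ be as in Theorem
\ref{th2}, and let $D=\dim A$. Since $\rho_A=I/D$, there is a channel
$\mathcal M:A\to BE$ that produces $\rho$ when applied to half of the standard
maximally entangled state of rank $D$. Define
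\[
\mathcal N(\xi)\doteq\frac1{D^2}\sum_P\mathcal M(P\xi P^*)\otimes\pr P_{B'}\otimes\pr P_{E'},
\]
where $P$ ranges over the $D^2$ Weyl operators, Bob receives $BB'$ and Eve
receives $EE'$.

We use teleportation simulation \cite{BDSW}. Suppose that Alice measures her
input and her part of $\rho$ in the Bell basis and announces the outcome. The
outcome is a uniformly distributed $P$, and the effect is exactly one use of
$\mathcal N$. Every adaptive protocol for $\mathcal N$ is therefore a protocol for
$\rho$, and $K(\mathcal N)\le K(\rho)$. Conversely, suppose that Alice sends half
of the maximally entangled state through $\mathcal N$, Bob announces $P$, and
Alice applies $\bar P$ to the half she kept. The three parties then share $\rho$,
independently of $P$.

Let $\mathcal E_\delta$ be the qubit channel that delivers its input to Bob with
probability $\delta$, gives him $\ket e$ otherwise, and tells Eve which occurred.
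Applied to half of an ebit it produces $\varphi_\delta$, while $\mathcal E_0$ has
a constant product output. Set
$\mathcal N_\delta=\mathcal N\otimes\mathcal E_\delta$. Then
$\|\mathcal N_\delta-\mathcal N_0\|_\diamond\le2\delta$, and for $\delta>0$,
\[
K(\mathcal N_0)\le K(\rho)\le\frac{279}{280}\log q+13,\qquad
K(\mathcal N_\delta)\ge K(\rho\otimes\varphi_\delta)\ge\log(q-1).
\]
The difference exceeds $c$ once $q$ is large enough. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar.
Common randomness in information theory and cryptography, I: Secret sharing.
{\em IEEE Trans. Inform. Theory}, 39:1121--1132, 1993.

\bibitem{BBPS} C.~H. Bennett, H.~J. Bernstein, S.~Popescu, and B.~Schumacher.
Concentrating partial entanglement by local operations.
{\em Phys. Rev. A}, 53:2046--2052, 1996.

\bibitem{BDSW} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters.
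Mixed-state entanglement and quantum error correction.
{\em Phys. Rev. A}, 54:3824--3851, 1996.

\bibitem{CEH} M.~Christandl, A.~Ekert, M.~Horodecki, P.~Horodecki, J.~Oppenheim, and R.~Renner.
Unifying classical and quantum key distillation.
In {\em Theory of Cryptography Conference}, 2007. arXiv:quant-ph/0608199.

\bibitem{CDKL} J.~I. Cirac, W.~D\"ur, B.~Kraus, and M.~Lewenstein.
Entangling operations and their implementation using a small amount of entanglement.
{\em Phys. Rev. Lett.}, 86:544--547, 2001.

\bibitem{DBH} S.~Das, S.~B\"auml, and K.~Horodecki.
The composition of any two PPT channels is key breaking.
arXiv:2612.02372, 2026.

\bibitem{DW} I.~Devetak and A.~Winter.
Distillation of secret key and entanglement from quantum states.
{\em Proc. R. Soc. A}, 461:207--235, 2005.

\bibitem{HM} U.~Haagerup and M.~Musat.
Factorization and dilation problems for completely positive maps on von Neumann algebras.
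{\em Comm. Math. Phys.}, 303:555--594, 2011.

\bibitem{HHHO} K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim.
Secure key from bound entanglement.
{\em Phys. Rev. Lett.}, 94:160502, 2005.

\bibitem{HOW} M.~Horodecki, J.~Oppenheim, and A.~Winter.
Quantum state merging and negative information.
{\em Comm. Math. Phys.}, 269:107--136, 2007.

\bibitem{KR} T.~Kaced and A.~Romashchenko.
Conditional information inequalities for entropic and almost entropic points.
{\em IEEE Trans. Inform. Theory}, 59:7149--7167, 2013.

\bibitem{LS} D.~Leung and G.~Smith.
Continuity of quantum channel capacities.
{\em Comm. Math. Phys.}, 292:201--215, 2009.

\bibitem{Mau} U.~M. Maurer.
Secret key agreement by public discussion from common information.
{\em IEEE Trans. Inform. Theory}, 39:733--742, 1993.

\bibitem{Ric} \'E.~Ricard.
A Markov dilation for self-adjoint Schur multipliers.
{\em Proc. Amer. Math. Soc.}, 136:4365--4372, 2008.

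\bibitem{TW} Two-way assisted quantum and secret-key capacities from bipartite state distillation.
Preprint, arXiv:2612.25102, 2026.

\bibitem{Win} A.~Winter.
Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints.
{\em Comm. Math. Phys.}, 347:291--313, 2016.

\bibitem{YM} H.~Yamasaki and M.~Murao.
Quantum state merging for arbitrarily small-dimensional systems.
arXiv:1806.07875, 2018.

\bibitem{YDY} N.~Yu, R.~Duan, and M.~Ying.
Four locally indistinguishable ququad-ququad orthogonal maximally entangled states.
{\em Phys. Rev. Lett.}, 109:020506, 2012.

\end{thebibliography}
\end{document}
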